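\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainI}{Main Theorem I}
\newtheorem*{mainII}{Main Theorem II}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the Willmore Conjecture for tori with small curvature integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ammann showed that an immersed 2-torus in $\R^n$ satisfies
$\int |H|^2\geq 2\pi^2$ if its Gaussian curvature is small in $L^p$ for some
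$p>1$. We give a short proof. The analysis of the level sets of the conformal
factor is replaced by one application of the Hausdorff--Young inequality, with
an exponent that depends on the oscillation to be estimated.
\end{abstract}

\noindent{\bf Mathematics Classification:} 53A05 (Primary), 53C42 (Secondary)

\section{Introduction}

Consider a smooth immersion $F:T^2\to\R^n$ of the 2-torus, with induced metric
$g$ and mean curvature vector $H$, defined as half the trace of the second
fundamental form. Its Willmore integral is
$$\cW(F):=\int_{T^2}|H|^2\,dA_g .$$
The question of how small this number can be goes back to Willmore \cite{Wil65}.

\begin{conjecture}[Willmore conjecture]
Every immersed torus in $\R^n$, $n\geq 3$, has $\cW(F)\geq 2\pi^2$.
\end{conjecture}

Several early results depend on the conformal type of $g$. By uniformization,
$(T^2,g)$ is conformal to $\R^2/\Gamma_{xy}$, where
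$\Gamma_{xy}=\Z(1,0)+\Z(x,y)$, for a unique pair $(x,y)$ with
$0\leq x\leq 1/2$, $y>0$ and $x^2+y^2\geq1$. Li and Yau \cite[Theorem~1]{LY82}
proved that $\cW(F)$ is at least half the product of the area and the first
positive Laplace eigenvalue of this flat torus. This means
\begin{equation}\label{liyau}
\cW(F)\geq \frac{2\pi^2}{y},
\end{equation}
and it settles the case $y\leq1$. Montiel and Ros \cite{MR86} added the
conformal classes with $(x-\frac12)^2+(y-1)^2\leq\frac14$.

Other results depend on the Gaussian curvature $K$ of $g$. Chen \cite{Che81}
treated the case $K=0$, for which Li and Yau \cite[Proposition~2]{LY82} gave a
proof by Fourier series. Topping \cite{Top00} treated tori in $S^3$ for which
$\int|K|$ is bounded by a certain extrinsic quantity. Ammann \cite{Amm00} found
two intrinsic conditions that work in every codimension. They are the main
theorems below.

The conjecture itself was proved for $n=3$ by Marques and Neves \cite{MN14},
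using min-max theory. A recent preprint of Ni and Wang \cite{NW26} proves it for
all $n$, and thus contains Ammann's theorems. They study the curve formed by the
centres of mass of a family of parallel loops. The ranges $1<y\leq 3/2$,
$3/2\leq y\leq10/3$ and $y\geq 10/3$ each need their own argument: two different
Fourier estimates, and the Fenchel--Borsuk inequality combined with a further
scalar inequality. We use neither \cite{MN14} nor \cite{NW26}.

The purpose of this article is a much shorter proof of Ammann's two theorems.
Here $\sys(g)$ denotes the least length of a non-contractible loop.

\begin{mainI}
Let $p>1$ and let $c$ be a conformal class on $T^2$. There is a number $\tau>0$,
depending only on $c$ and $p$, such that $\cW(F)\geq2\pi^2$ for every immersion
$F:T^2\to\R^n$ with $g\in c$ and
$$\|K\|_{L^p(g)}\,\area(g)^{1-\frac1p}<\tau .$$
\end{mainI}

\begin{mainII}
There is a positive function $\rho$ on $(0,\infty)^2\times(1,\infty)$ such that
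$\cW(F)\geq2\pi^2$ for every immersion $F:T^2\to\R^n$ that satisfies, for some
$p>1$,
$$\|K\|_{L^p(g)}<\rho\bigl(\area(g),\sys(g),p\bigr).$$
\end{mainII}

We keep Ammann's plan, which is to compare $g$ with the conformal flat metric
and then to adapt the Fourier argument of Li and Yau. Most of the work in
\cite{Amm00} goes into bounding the oscillation of the conformal factor. The
torus is cut along level sets into three parts, and these are handled by the
isoperimetric inequality, differential and integral inequalities for the areas
of superlevel and sublevel sets, and a topological lemma on separating curves.
A refined bound of the same kind is given in \cite[Section~9]{Amm01}.

Our contribution is the argument of Section~\ref{oscsec}, which replaces all of
this. We also obtain the two main theorems from a single statement. Apart from
(\ref{liyau}), on which \cite{Amm00} and \cite{NW26} rely as well, we use only
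textbook facts.

\section{Estimates for the Willmore functional}\label{willsec}

Here we reduce the main theorems to an oscillation bound, Theorem~\ref{osc}. Its
proof is independent of this reduction and is given in the next section.

Let $A:=\area(g)$. For $p>1$ we put $q:=p/(p-1)$ and, following \cite{Amm00},
$$\cK_p:=\|K\|_{L^p(g)}\,A^{1-\frac1p},\qquad \cV:=\frac{A}{\sys(g)^2}.$$
By H\"older's inequality, $\cK_p$ is non-decreasing in $p$.

We identify $T^2$ with $\R^2/\Gamma_{xy}$ so that $g=e^{2u}g_0$ with
$g_0=ds^2+dt^2$. The metric $g_0$ has area $y$ and systole $1$. Rescaling $F$
does not change $\cW$, $\cK_p$ or $\cV$, so we may assume
$$\min u=0,\qquad m:=\osc u=\max u .$$
With $\Delta=-\partial_s^2-\partial_t^2$ we have the standard formulas
\begin{equation}\label{basic}
\Delta u=Ke^{2u},\qquad \Delta F=-2e^{2u}H,\qquad |F_s|^2=|F_t|^2=e^{2u}.
\end{equation}
The Fourier coefficients
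$\hat f(\xi):=\frac1y\int f(z)\,e^{-2\pi i\langle\xi,z\rangle}\,dA_0(z)$ of a
function on $T^2$ are indexed by the dual lattice, whose points are
\begin{equation}\label{dual}
\xi=(\xi_1,\xi_2)=\Bigl(k,\ \frac{l-kx}{y}\Bigr),\qquad k,l\in\Z .
\end{equation}

The first inequality of the next lemma is Loewner's classical argument, see
\cite{Gro81} or \cite[Lemma~2.2]{Amm00}.

\begin{lemma}\label{loewner}
We have $y\leq\cV\leq A$.
\end{lemma}

\begin{proof}
The horizontal loops are non-contractible. Hence for every $t$
$$\sys(g)^2\leq\Bigl(\int_0^1e^{u}\,ds\Bigr)^2\leq\int_0^1e^{2u}\,ds .$$
Integrating over $0\leq t\leq y$ gives $y\leq\cV$. From $g\geq g_0$ we get
$\sys(g)\geq1$, that is, $\cV\leq A$.
\end{proof}

We now state both main theorems in one explicit form. Put $\tau(v,p):=1$ for
$0<v\leq1$, and for $v>1$ put
$$\tau(v,p):=\frac1{3v}\cdot\frac{\delta(v)}{\delta(v)+q},\qquad\text{where}\quad
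\delta(v):=\frac12\log\frac{v+v^{-1}}2>0 .$$

\begin{theorem}\label{joint}
If $\cK_p<\tau(v,p)$ for some $p>1$ and some $v\in[y,\cV]$, then
$\cW(F)\geq2\pi^2$.
\end{theorem}

\begin{remark}
The choices $v=y$ and $v=\cV$ give the sharper forms of the main theorems in
\cite[Section~2]{Amm00}, where the threshold for $\cK_p$ depends only on $(y,p)$,
respectively only on $(\cV,p)$. As there, the thresholds are continuous away
from $v=1$.
\end{remark}

The immersion enters through the following estimate, which we prove at the end
of the section. It is the argument of \cite[Proposition~2]{LY82}, with the
conformal factor inserted as in \cite[Lemma~2.6]{Amm00}.

\begin{lemma}\label{energy}
If $y\geq1$, then $\cW(F)\geq\pi^2e^{-2m}\,(1+y^{-2})\,A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{joint}]
For $y\leq1$ use (\ref{liyau}). Otherwise $v\geq y>1$, and Theorem~\ref{osc}
gives
$$\frac{m}{m+q}\leq3y\,\cK_p<3v\,\tau(v,p)=\frac{\delta(v)}{\delta(v)+q}.$$
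Hence $m<\delta(v)$. Since $y\leq v\leq\cV\leq A$, Lemma~\ref{energy} yields
\[
\cW(F)>\pi^2e^{-2\delta(v)}\,(1+v^{-2})\,v=2\pi^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorems I and II]
By Lemma~\ref{loewner}, both $v=y$ and $v=\cV$ are allowed in
Theorem~\ref{joint}. The first choice gives Main Theorem~I with
$\tau=\tau(y,p)$. The second gives Main Theorem~II with
$\rho(A,L,p):=\tau(A/L^2,p)\,A^{-1/q}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{energy}]
By (\ref{dual}) and $y\geq1$, we have $|\xi|\geq1$ if $\xi_1\neq0$, and
$|\xi|\geq1/y$ if $\xi\neq0$. So every $\xi$ satisfies
$$|\xi|^4=|\xi|^2\xi_1^2+|\xi|^2\xi_2^2\geq\xi_1^2+y^{-2}\xi_2^2 .$$
Parseval's identity and (\ref{basic}) now give
$$\int|\Delta F|^2\,dA_0\geq4\pi^2\int\bigl(|F_s|^2+y^{-2}|F_t|^2\bigr)\,dA_0
=4\pi^2(1+y^{-2})\,A .$$
The claim follows because
$4\cW(F)=\int e^{-2u}|\Delta F|^2\,dA_0\geq e^{-2m}\int|\Delta F|^2\,dA_0$.
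\end{proof}

\section{Bounding the conformal factor}\label{oscsec}

The curvature is measured with respect to $g$, whereas the equation
$\Delta u=Ke^{2u}$ is an equation on the flat torus. Changing the measure in the
$L^p$-norm costs a factor $e^{2m/q}$. The usual elliptic estimate therefore gives
only $m\leq C\,\cK_p\,e^{2m/q}$, which does not exclude large $m$.

However, we are free to lower $p$, that is, to replace $q$ by any $r\geq q$. The
cost becomes $e^{2m/r}$, while the elliptic constant grows only linearly in $r$.
So we take $r$ comparable to $m+q$.

\begin{theorem}\label{osc}
If $y\geq1$ and $p>1$, then
$$\frac{m}{m+q}\leq3y\,\cK_p .$$
In particular, $\osc u\leq 6qy\,\cK_p$ whenever $y\,\cK_p\leq1/6$.
\end{theorem}

\begin{remark}
Letting the exponent depend on the unknown is a known device, used by Yudovich
\cite{Yud63} for the planar Euler equations. It is closely related to the
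logarithmic inequality of Brezis and Gallou\"et \cite{BG80}. The linear growth in
$r$ is another form of the exponential integrability used by Brezis and Merle
\cite{BM91}. Ammann's bound \cite[Theorem~3.1]{Amm00} applies on the larger range
$\cK_p<4\pi$, but the main theorems do not need this.
\end{remark}

We use the Hausdorff--Young inequality \cite[Section~8.3]{Fol99}: if
$2\leq r<\infty$ and $\frac1a+\frac1r=1$, then
$$\Bigl(\sum_\xi|\hat f(\xi)|^r\Bigr)^{1/r}\leq\|f\|_a
:=\Bigl(\frac1y\int|f|^a\,dA_0\Bigr)^{1/a}.$$

\begin{proof}[Proof of Theorem~\ref{osc}]
Let $r\geq\max\{2,q\}$ and $a:=r/(r-1)$, so that $1<a\leq\min\{2,p\}$. Put
$f:=\Delta u=Ke^{2u}$. By H\"older's inequality and the Hausdorff--Young
inequality,
$$m\leq2\sum_{\xi\neq0}|\hat u(\xi)|
=\frac1{2\pi^2}\sum_{\xi\neq0}\frac{|\hat f(\xi)|}{|\xi|^2}
\leq\frac{1}{2\pi^2}\,\|f\|_a\,\Bigl(\sum_{\xi\neq0}|\xi|^{-2a}\Bigr)^{1/a}.$$

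For the norm of $f$ we use $u\leq m$, then $A\geq y$ and $\cK_a\leq\cK_p$:
$$\|f\|_a^a=\frac1y\int|K|^ae^{2(a-1)u}\,dA_g
\leq\frac{e^{2(a-1)m}\,\cK_a^a}{y\,A^{a-1}}
\leq\Bigl(\frac{e^{2m/r}\,\cK_p}{y}\Bigr)^a .$$

For the sum, write $\xi$ as in (\ref{dual}) and let $j:=\max\{|k|,|l|\}$. The
Cauchy--Schwarz inequality gives $l^2\leq(1+x^2)\bigl(k^2+(l-kx)^2\bigr)$. As
$y\geq1$ and $x^2\leq\frac14$, it follows that
$y^2|\xi|^2\geq k^2+(l-kx)^2\geq\frac45j^2$. Each value $j\geq1$ comes from
exactly $8j$ pairs $(k,l)$, and
$\sum_{j\geq1}j^{1-2a}\leq1+\frac1{2a-2}=\frac{r+1}2$. Hence
$$\sum_{\xi\neq0}|\xi|^{-2a}\leq\Bigl(\frac{5y^2}4\Bigr)^a(4r+4).$$

Altogether, for every $r\geq\max\{2,q\}$,
\begin{equation}\label{key}
m\leq\frac{5y}{8\pi^2}\,(4r+4)^{1/a}\,e^{2m/r}\,\cK_p .
\end{equation}
Now choose $r:=2(m+q)$. Then $e^{2m/r}\leq e$ and
$(4r+4)^{1/a}\leq6r=12(m+q)$. Since $60e/(8\pi^2)<3$, we obtain
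$m\leq3y\,(m+q)\,\cK_p$.
\end{proof}

This completes the proof of the main theorems.

\section{A numerical example}

The main theorems assert only that a positive threshold exists, and our formula
for $\tau$ was chosen for brevity. It gives $\tau(2,2)\approx0.0088$, whereas the
example in \cite[Section~2]{Amm00} admits $\cK_2\leq0.1987553$ for $y=2$. That
example is recovered by using (\ref{key}) twice.

Let $y=2$, $p=2$ and $\cK_2\leq1/5$. If $m\geq1$, then (\ref{key}) with $r=2m$
gives $m\leq(3e/\pi^2)\,m<m$, which is impossible. So $m<1$, and (\ref{key}) with
$r=2$ gives
$$me^{-m}\leq\frac{\sqrt{12}}{4\pi^2}<0.09<\frac1{10}\,e^{-1/10}.$$
The left hand side is increasing on $[0,1]$, so $m<1/10$ and $e^{2m}<5/4$.
Lemma~\ref{energy}, together with $A\geq2$, now shows $\cW(F)>2\pi^2$.

\end{document}
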